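\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Sharp bounds on spectral gaps of hyperbolic spin orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp upper bound on the Laplacian spectral gap of a compact orientable hyperbolic spin orbifold in terms of its area $A$ and the largest order $k$ of its points. The gap is at most the first nonzero Neumann eigenvalue of the triangle with angles $\pi/2,\pi/3,\pi/N$, where $N=6+3kA/\pi$. Equality holds for two infinite families. The key ingredient is a map that folds a Voronoi cell of the orbifold onto this triangle. As a consequence, we prove the conjecture of Gesteau, Pal, Simmons-Duffin and Xu on the set of Laplacian spectral gaps of spin orbifolds, and we replace their two universal bounds by the optimal ones.
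\end{abstract}
\maketitle

\section{Introduction}

In this paper, we determine which numbers occur as the first nonzero Laplace eigenvalue $\lambda_1(X)$ of a compact orientable hyperbolic spin orbifold $X$. Gesteau, Pal, Simmons-Duffin and Xu \cite{GPSX} studied this question with the bootstrap method of \cite{KMP,Bon}. They proved that $\lambda_1(X)<12.137980$, and that $\lambda_1(X)<4.763782$ if $X$ carries a harmonic spinor \cite[Theorems 1.1 and 1.3]{GPSX}. Both bounds are close to the gaps of explicit orbifolds. However, Radcliffe \cite{Rad} has given numerical evidence that related bootstrap bounds do not converge to the exact values, so we use a geometric method.

For real $N>6$, let $T_N$ be the hyperbolic triangle with angles $\pi/2,\pi/3,\pi/N$, and let $\Lambda(N)$ be its first nonzero Neumann eigenvalue. The function $\Lambda$ is strictly decreasing. Let $k$ be the largest order of a point of $X$, so that $k=1$ for a smooth surface, and put
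\[
N(X):=6+\frac{3k}{\pi}\operatorname{Area}(X)=6\bigl(1+k|\chi(X)|\bigr).
\]
We write $\lambda_1^{[a,b,c]}$ for the gap of the triangle orbifold $[0;a,b,c]$. We write $[1;k]_{sym}$ for the torus with one cone point of order $k$ glued from two equilateral triangles. Our results are the following.

\begin{thm}[Sharp upper bound on the Laplacian eigenvalue]\label{thm:main}
Let $X$ be a compact orientable hyperbolic orbifold with $N(X)\ge10$. This includes every spin orbifold. Then
\[
\lambda_1(X)\le\Lambda(N(X)).
\]
If equality holds, then $N(X)$ is an integer, and the lifts of any point of largest order are the centres of a tiling of $\mathbb H$ by regular $N(X)$-gons with angles $2\pi/3$. Equality does hold for $[0;3,3,k]$, $k\ge5$, and for $[1;k]_{sym}$, $k\ge2$. In particular, $[1;k]_{sym}$ is the unique maximizer of $\lambda_1$ in its moduli space.
\end{thm}

\begin{thm}[Optimal universal bounds]\label{thm:univ}
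Every compact orientable hyperbolic spin orbifold $X$ satisfies $\lambda_1(X)\le\lambda_1^{[3,3,5]}$, with equality exactly for $[0;3,3,5]$. If $X$ has positive genus, in particular if it carries a harmonic spinor, then $\lambda_1(X)\le\lambda_1^{[3,3,9]}$, with equality exactly for $[1;3]_{sym}$.
\end{thm}

\begin{thm}[The set of spectral gaps]\label{thm:set}
Conjecture 1.8 of \cite{GPSX} holds: the set of values of $\lambda_1$ on compact orientable hyperbolic spin orbifolds is
\[
E_{\mathtt{spin}}=\bigl(0,\lambda_1^{[3,3,9]}\bigr]\cup\bigl\{\lambda_1^{[3,5,5]},\lambda_1^{[3,3,7]},\lambda_1^{[3,3,5]}\bigr\}.
\]
\end{thm}

\begin{rem}
According to \cite[Appendix B]{GPSX}, these four numbers are approximately $4.76094$, $5.87358$, $6.62251$ and $12.13623$. Our proofs use no numerically computed eigenvalue.
\end{rem}

Let us indicate where the ingredients come from. The tilings in Theorem~\ref{thm:main} are also extremal for disc packings, by work of B\"or\"oczky \cite{Bor} and Bavard \cite{Bav}. Truncating a Voronoi cell by the circumscribed disc of the regular cell, and then comparing circular caps, is an idea from Fejes T\'oth's moment theorem \cite{FT}. Comparisons of Voronoi cells were recently applied to the planar Coulomb energy in \cite{OAI,MS}. Differentiating eigenfunctions along Killing fields is standard in the hot spots problem \cite{JM,Hat}, and we rely on a theorem of Hatcher \cite{Hat} from that subject. Our auxiliary radial test functions follow Cheng \cite{Che}. The conjecture of \cite{GPSX} is the spin counterpart of \cite[Conjecture 4.2]{KMP}.

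\subsection{Organization of the paper}
Section~\ref{sec:tri} studies the eigenfunction of $T_N$, and Section~\ref{sec:vor} proves an inequality for Voronoi cells. Section~\ref{sec:test} combines the two to estimate a test function. The theorems are proved in Section~\ref{sec:res}, and Section~\ref{sec:disc} lists some open points. Appendix~\ref{app} contains elementary numerical estimates.

\medskip
\noindent\textbf{Technical note:} Orbifolds are connected and have curvature $-1$. An orbifold is spin if and only if all its cone orders are odd \cite[Section 2.1]{GPSX}. We write $y_\pm=\max(\pm y,0)$.

\section{Spectral geometry of the triangle}\label{sec:tri}

\subsection{The first eigenfunction}
Put $T=T_N$, $\alpha=\pi/N$ and $\lambda=\Lambda(N)$. Let $p,e,o$ be the vertices with angles $\alpha,\pi/2,\pi/3$. Set $d=|pe|$, $\ell=|eo|$, $R=|po|$ and $C=\cosh R$. The area of $T$ is $|T|=\pi/6-\alpha$.

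We use polar coordinates $(r,s)$ about $p$, with $s\in[0,\alpha]$ measured from $po$. With $x=\cosh r$, the area element is $dx\,ds$. The ray $s$ meets $eo$ at distance $\rho(s)$ and at an angle $\beta_s\in[\pi/3,\pi/2]$. Put $c_s=\cosh\rho(s)$. Trigonometry gives $d\beta_s/ds=c_s$ and
\begin{equation}\label{trig}
\begin{gathered}
\cosh d=\frac1{2\sin\alpha},\qquad C=\frac{\cot\alpha}{\sqrt3}=\cosh d\cosh\ell,\qquad \tanh\ell=\tfrac12\tanh R,\\
\sinh d=\tfrac{\sqrt3}2\sinh R=\sinh\rho\sin\beta_s,\\
\cos\beta_s=\cosh d\sin(\alpha-s)=\tfrac12(\cos s-\sqrt3\,C\sin s).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:basic}
The function $\Lambda$ is strictly decreasing. Moreover,
\[
\Lambda(N)\le\frac32+\frac{45}{N-6},\qquad 4\sinh^2d=3\sinh^2R\le\frac{N^2-36}{\pi^2}.
\]
\end{prop}

\begin{proof}
Let $N<N'$. The doubles of $T_N$ and $T_{N'}$ give conformal metrics $\varrho,\varrho'$ on the sphere with the same three cone points. As in Ahlfors' lemma, $(\log(\varrho/\varrho'))_+$ is bounded and subharmonic, hence constant, and it vanishes near $p$. So $\varrho\le\varrho'$, strictly almost everywhere by analyticity. Passing to $\varrho'$ preserves the energy of a nonconstant function $h$ and increases $\min_m\int(h-m)^2$. Thus $\Lambda(N')<\Lambda(N)$.

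Let $y(r)=|T\cap B(p,r)|/\alpha$. As a function on $T$, it is uniformly distributed on $[0,y_1]$, where $y_1=N/6-1$. We have $y'=\nu\sinh r$ with $\nu\le1$ nonincreasing. Hence $y\ge\nu(\cosh r-1)$ and $y'^2\le y(y+2)$. The function $(y_1-y)^2$ therefore has mean energy at most $4(y_1^4/30+y_1^3/6)$, and its variance is $4y_1^4/45$. This gives the bound on $\Lambda$.

Finally, $3\sinh^2R=\csc^2\alpha-4$, and $\csc^2\alpha-\alpha^{-2}$ increases on $(0,\pi/6]$.
\end{proof}

For the rest of this section, $N\ge10$. Let $f$ be a Neumann eigenfunction with eigenvalue $\lambda$, and define
\[
\theta=\pi-Ns,\quad \zeta=N\log\tanh\frac r2,\quad W=\frac{\lambda\sinh^2r}{N^2},\quad \gamma=\frac{\cosh r}{N}.
\]
Then $f_{\zeta\zeta}+f_{\theta\theta}+Wf=0$, $W_\zeta=2\gamma W$ and $0\le\gamma_\zeta\le\gamma^2$. For $r\le R$, Proposition~\ref{prop:basic} and \eqref{trig} give
\begin{equation}\label{Wg}
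W\le0.276,\quad W(d)\le0.207,\quad \gamma\le0.184,\quad \tfrac1{2\pi}\le\gamma(d)\le0.16181 .
\end{equation}
Along $eo$, put $t=\cot\beta_s$. There $d\zeta/d\theta=t$ and $dt/d\theta=(1+t^2)\gamma$, so $t$ is convex in $\theta$. Hence, on $eo$,
\begin{equation}\label{side}
t\le\frac{\theta}{\sqrt3\,\pi},\qquad W=(1+t^2)W(d),\qquad f_\zeta=tf_\theta,
\end{equation}
the last identity being the Neumann condition.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.2]{Hat}}]
A first nonconstant Neumann eigenfunction of a non-acute hyperbolic triangle has no critical point in the interior or on the open sides. Its extrema are at the acute vertices.
\end{thm}

We choose the sign of $f$ so that it has positive derivative along the open oriented sides $p\to e$, $e\to o$ and $p\to o$. Note that $f\in C^2(T)$, by reflection at $e,o$ and separation of variables at $p$.

\begin{lemma}\label{lem:kill}
If a Killing field $K$ has nonnegative component along the three oriented sides, then $Kf\ge0$ on $T$. In particular $f_r\ge0$.
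\end{lemma}

\begin{proof}
The function $Kf$ solves the eigenvalue equation and is nonnegative on $\partial T$. The Poincar\'e inequality in $s$ shows that the first Dirichlet eigenvalue of $T$ is at least $N^2/\sinh^2R>\lambda$. So the maximum principle applies. The tangential component of a Killing field along a geodesic is constant, so the translation along any ray from $p$ into $T$ satisfies the hypothesis.
\end{proof}

\subsection{The angular derivative}
Write $v=f_\theta=\sum_{j\ge1}v_j(\zeta)\sin j\theta$ and $\delta=\frac1{80}e^{\zeta-\zeta(d)}$. By \eqref{side},
\begin{equation}\label{delta}
\delta\le\tfrac1{80}e^{0.907(\theta/\pi)^2}\ \text{ on }eo,\qquad \delta\le0.031\ \text{ for }r\le R .
\end{equation}
The next lemma shows that the expansion makes sense, and that its first term dominates.

\begin{lemma}\label{lem:four}
The function $f$ extends by reflection to a sector $0\le s\le\alpha$, $r\le R_1$, with $R_1>R$. For $r\le R$ we have $v_1>0$, $|v_j|\le j\delta^{j-1}v_1$ and $v_j'=\eta_jv_j$, where $\sqrt{1-W}\le\eta_1\le\eta_j\le j$.
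\end{lemma}

\begin{proof}
Let $p'$ be the mirror image of $p$ in $eo$. Successive reflections of $T$ give the triangles $p'eo$, $p'oe'$, $p'e'o'$ and $p'o'e''$, where $e'$ and $o'$ lie on the ray $po$. Together with $T$, they form a convex quadrilateral $pp'e''o'$ with angles $\alpha,4\alpha,\pi/2,2\pi/3$. Each oriented edge of the five triangles is radial, starts on $\theta=0$, or ends on $\theta=\pi$. So $\theta$ is nondecreasing along it, and Lemma~\ref{lem:kill} gives $v\ge0$ on the quadrilateral.

Put $R_1=|po'|$, so that $\sinh R_1=\frac2{\sqrt3}\sinh2d\sin3\alpha$. The distance from $p$ to the line $p'e''$ has hyperbolic sine $\sinh2d\sin4\alpha$. This is at least $\sinh R_1$, because $\sin4\alpha/\sin3\alpha\ge1.17$. As the angle at $o'$ is obtuse, the quadrilateral contains the sector of radius $R_1$.

Put $\varepsilon=4\sin^2\alpha\le0.382$ and
\[
y_1=\frac{\sinh d}{\sinh R_1}=\frac{\sqrt3}{2(3-\varepsilon)}\le0.289+0.111\varepsilon\le\frac13 .
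\]
The substitution $y=\sinh d/\sinh r$ gives
\[
\zeta(R_1)-\zeta(d)=\frac1{\gamma(d)}\int_{y_1}^1\frac{dy}{\sqrt{1-\varepsilon(1-y^2)}}\ge6.18\,(1-y_1+0.17\varepsilon)>\log80 .
\]

Since $v\ge0$ and $v\not\equiv0$, we have $v_1>0$ and $|v_j|\le jv_1$ for $r<R_1$. Each $v_j$ is a multiple of the solution of $y''=(j^2-W)y$ that is asymptotic to $e^{j\zeta}$ at $-\infty$. By Sturm comparison with $v_1$, these solutions are positive for $r<R_1$. Their logarithmic derivatives solve $\eta_j'=j^2-W-\eta_j^2$ with $\eta_j(-\infty)=j$. For this equation $j$ is a supersolution, and then $\eta_1+j-1$ is a subsolution. For $j=1$ and $r\le R$, the decreasing function $\sqrt{1-W}$ is also a subsolution. Integrating $\eta_j-\eta_1\ge j-1$ up to $R_1$ finishes the proof.
\end{proof}

Put $w=v/\sin\theta$. The function $\sin j\theta/\sin\theta$ is bounded in absolute value by $j$, and its derivative by $\frac13j(j^2-1)\sin\theta$. Also $\eta_1\ge0.85$. For $\delta\le0.031$, the sums over $j\ge2$ of $j^2\delta^{j-1}$ times $1$, $j$, $j-0.85$ and $(j^2-1)/3$ are at most $0.135$, $0.28$, $5.26\delta$ and $4.84\delta$ respectively. Hence
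\begin{equation}\label{w}
\begin{gathered}
w\ge0.865v_1,\qquad \sum_{j\ge2}j^2|v_j|\le0.28v_1,\\
\frac{w_\zeta}w\ge\eta_1-6.1\delta\ge0.66,\qquad \Bigl|\frac{w_\theta}w\Bigr|\le5.6\,\delta\sin\theta .
\end{gathered}
\end{equation}

On each ray, let $b$ and $t$ denote the values of $f$ and $\cot\beta_s$ at its endpoint on $eo$. Define
\[
L=\frac{v_\zeta-\gamma v-tv_\theta}{W}.
\]
The following consequence of \eqref{w} is verified in Appendix~\ref{app}.

\begin{lemma}\label{lem:num}
We have $b>0$ and $f(o)\le1.44f(e)$. On $eo$, the quantities $\omega=w/(Wb)$ and $\tau=L/(tb)$ satisfy
\[
\frac1\omega\ge2-0.54\sin^2\theta,\qquad \tau\le1.55,\qquad 3.5-2\tau\ge\frac{(1+t^2)^2\omega}{1.81}.
\]
Moreover $|\nabla f|^2\le0.13\lambda b^2$ on $eo$.
\end{lemma}

\subsection{The energy density along rays}
Define
\[
\mu=\tfrac14f(e),\qquad q=|\nabla f|^2-\lambda(f-\mu)^2,
\]
so that $0<\mu\le b/4$. Let $q_b(s)$ be the value of $q$ on $eo$, and put
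\[
J(s)=\int_1^{c_s}f_s\,dx\le0,\qquad B(s)=\int_1^{c_s}\frac{f_s^2}{x^2-1}\,dx .
\]
Let $\Pi$ be the nearest point projection from the infinite sector $0\le s\le\alpha$ onto $T$.

\begin{prop}\label{prop:ray}
The function $q_b$ is increasing, and
\begin{equation}\label{Jq}
\lambda J(s)^2\le0.52\,N^{-1}\sinh^4d\,\sin(Ns)\,q_b'(s).
\end{equation}
On each ray, for every $c\ge1$,
\begin{equation}\label{tangent}
\int_{c_s}^cq\circ\Pi\,dx\le q_b(s)(c-c_s),\qquad \int_{c_s}^cf\circ\Pi\,dx\ge b(s)(c-c_s).
\end{equation}
\end{prop}

\begin{proof}
The eigenvalue equation gives
\begin{equation}\label{qz}
\frac{q_\zeta}{2\lambda}=v\Bigl(L+\frac{tv_\theta}W\Bigr)-f_\zeta\Bigl(2f-\mu+\frac{v_\theta}W\Bigr)-\frac{\gamma f_\zeta^2}{W}.
\end{equation}
On $eo$ this is at most $tvb(\tau-1.75)$, and $q_\zeta=tq_\theta$ by reflection symmetry. So Lemma~\ref{lem:num} yields
\[
q_b'(s)\ge\lambda N(1+t^2)vb\,(3.5-2\tau)\ge\frac{\lambda N(1+t^2)^2v^2}{1.81\,W(d)\sin\theta}.
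\]
The inequality $6.1\delta\le2\gamma$ holds at $r=R$, hence for all $r\le R$, since $\delta/\gamma$ increases. Thus $v\sinh^2r$ has logarithmic $\zeta$-derivative at least $0.85$, and
\[
|J|=\int v\sinh^2r\,d\zeta\le\frac{(1+t^2)\,v|_{eo}\sinh^2d}{0.85}.
\]
These two bounds imply \eqref{Jq}.

Beyond $eo$, the projection of a point on the ray moves towards $o$. There $f\circ\Pi\ge b$ and $q\circ\Pi\le q_b$, which proves \eqref{tangent} for $c\ge c_s$. For $c<c_s$ the second inequality follows from $f_r\ge0$. It remains to show that $\int_c^{c_s}(q-q_b)\,dx\ge0$.

Fix the ray and let $n=\zeta(\rho)-\zeta\ge0$. By \eqref{w}, we have $|v_\theta|\le(1-0.325\sin^2\theta)w$ and $(\log(w/W))_\zeta\ge0.48-0.19e^{-n}$. Together with Lemma~\ref{lem:num}, this gives
\begin{equation}\label{decay}
\frac wW\le0.69b,\qquad \frac{|v_\theta|}W\le\frac b2\min\bigl(1,1.21e^{-0.48n}\bigr),\qquad \int|v_\theta|\,d\zeta\le\frac{0.276\,b}{2\cdot0.66}\le0.21b .
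\end{equation}

\emph{Step 1: $q\ge q_b$ where $f\ge2\mu$.} Let $f_*=\mu+\sqrt{(b-\mu)^2-0.13b^2}$, so $f_*\ge0.9b$. Where $2\mu\le f\le f_*$, we have $q\ge-\lambda(f_*-\mu)^2\ge q_b$. It therefore suffices to show that $q_\zeta\le0$ where $f\ge0.9b$.

With $t$ held fixed,
\[
WL_\zeta=\sum_jv_j\bigl[(j^2-W-3\gamma\eta_j+2\gamma^2-\gamma_\zeta)\sin j\theta-tj(\eta_j-2\gamma)\cos j\theta\bigr].
\]
The coefficient of $\sin j\theta$ in brackets lies in $[0,j^2]$, and $t\le0.29$ when $\cos\theta\ge0$. So
\[
-WL_\zeta\le\bigl(0.29+0.28\sqrt{1+t^2}\bigr)v_1\le0.72w ,
\]
and hence $L\le1.55tb+0.5bn$.

Where $f\ge0.9b$, we have $-f_{\zeta\zeta}\ge0.4Wb$. Since $v$ and $W$ increase along the ray, \eqref{side} gives $f_\zeta\ge tv+0.4Wbn$. Also $2f-\mu\ge1.55b$ and $2f-\mu+v_\theta/W\ge b$. By \eqref{qz},
\[
\frac{q_\zeta}{2\lambda}\le v\,(L-1.55tb)-0.4Wb^2n\le(0.345-0.4)Wb^2n\le0 .
\]

\emph{Step 2: the case where $f<2\mu$ at $x=c$.} Put $\epsilon=\lambda v_\theta/W$, so that $((x^2-1)f_x)_x=-\lambda f-\epsilon$. Multiply by $f-2\mu$ and integrate by parts. Both boundary terms are nonnegative, so
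\[
\int_c^{c_s}(q-q_b)\,dx\ge\int_c^{c_s}\bigl[\lambda b(b-2\mu)-0.13\lambda b^2-|\epsilon|\,|f-2\mu|\bigr]dx .
\]
Where $f\ge2\mu$ the integrand is positive, since $|\epsilon|\le\lambda b/2$.

For the remaining points, consider $(f_\zeta^2+W(\rho)f_+^2)^{1/2}$. It is at most $0.56b$ on $eo$, and its $\zeta$-derivative is at least $-|v_\theta|$. Hence $f_\zeta\le0.77b$ and $2\mu-f\le0.77bn$. By \eqref{decay},
\[
|\epsilon|(2\mu-f)\le0.466\,ne^{-0.48n}\lambda b^2\le0.36\lambda b^2 .
\]
So the integrand is positive at these points too.
\end{proof}

Let $g(r)$ be the angular mean of $f$. It is a radial eigenfunction, defined for all $r$ by its differential equation, and $g(0)=f(p)<0$.

\begin{lemma}\label{lem:rad}
The function $g$ has a first positive critical point $r_*$. The function $\hat g(r)=g(\min(r,r_*))$ is nondecreasing, and $f\circ\Pi\le\hat g+\mu$ on the infinite sector.
\end{lemma}

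\begin{proof}
We have $f=g-\sum j^{-1}v_j\cos j\theta$. Since $f_\zeta(o)=0$, Lemma~\ref{lem:four} gives $g'(R)<0$. As $g$ increases initially, $r_*$ exists. The quantity $g_r^2+\lambda g^2$ decreases, so $g\le\hat g$. At $o$ we have $w\le Wf(o)/2$. Thus, on $T$,
\[
f-\hat g\le\frac{v_1|_{r=R}}{1-0.031}\le\frac{0.138\cdot1.44}{0.969\cdot0.865}f(e)<\mu .
\]
The projection $\Pi$ does not increase $r$, so the bound extends to the sector.
\end{proof}

\section{Inequalities for Voronoi cells}\label{sec:vor}

\subsection{Folding the cell}
Let $X=\Gamma\backslash\mathbb H$ have $N=N(X)\ge10$, and fix a point of largest order. Choose a finite regular cover $Y\to X$ by a smooth surface. We call the $n$ preimages of the point \emph{sites}; then $N=6(1+|\chi(Y)|/n)$. We view their Voronoi cells as convex polygons in $\mathbb H$.

Triangulate the Delaunay cells. This makes every Voronoi vertex trivalent, at the price of edges of length zero. By Euler's formula the Voronoi cells have $nN$ sides in total. Put $\cN=2nN$.

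Let $\Theta$ be the union of the circles of directions at the sites. For $\vartheta\in\Theta$, let $c(\vartheta)$ be the hyperbolic cosine of the distance to the cell boundary in that direction. Then
\begin{equation}\label{tot}
|\Theta|=\cN\alpha,\qquad |Y|=\int_\Theta(c-1)\,d\vartheta=\cN|T| .
\end{equation}

\begin{defn}
Let $\Sigma\subset\Theta$ consist of the directions that point to a vertex or have $c\ge C$. Put $\sigma(\vartheta)=\min(\alpha,\operatorname{dist}(\vartheta,\Sigma))$. For $0\le s<\alpha$, define
\[
D(s)=|\{\sigma>s\}|-\cN(\alpha-s),\qquad G(s)=\int_{\sigma>s}(c_s-c)\,d\vartheta-\cN\int_s^\alpha(c_s-c_{s'})\,ds' .
\]
\end{defn}

Both functions vanish for the regular tiling. This section proves the following.

\begin{prop}\label{prop:vor}
The function $D$ is convex, $D(0)\le0$, and $0\le D'\le\cN$. Moreover,
\[
G(s)\ge\frac{s\sinh^2d}{4\alpha\cN}\,D_-(s)^2\qquad(0<s<\alpha).
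\]
\end{prop}

\subsection{Flags}
In this subsection $N>6$ is arbitrary, and $s\in(0,\alpha)$ is fixed.

A \emph{flag} of radius $r$ consists of a site, a point at distance $r$ from it, and an oriented geodesic through that point which misses the site. Let $\beta\in(0,\pi)$ be the angle at the point between the geodesic and the direction of the site. Define $\varphi\in(-\frac\pi2,\frac\pi2)$ by $\cot\beta=\cosh r\tan\varphi$. This is the signed angle at the site between the point and the foot of the perpendicular to the geodesic.

Let $h$ be the length of that perpendicular. Let $c(\phi)$ be the hyperbolic cosine of the distance to the geodesic along the ray at angle $\phi$ from the perpendicular, with $c=\infty$ if the ray misses. By Gauss--Bonnet, $\int_0^\varphi c=\pi/2-\beta$.

Let $\ell_s$ be the distance from $e$ to the endpoint of the ray $s$ in $T$. Put
\[
\kappa=\frac{\sinh\ell_s}{\sinh\ell},\qquad a=c_s-\kappa C,\qquad c_*=\frac a{1-\kappa},\qquad H_0=\cosh^2d=\frac{3C^2+1}4 .
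\]
We record that
\begin{equation}\label{aux}
1-\kappa\ge\frac s\alpha,\qquad H_0\le Cc_*\le H_0\cosh\ell,\qquad a=\frac{(3C^2+1)\sin s}{2\sin\beta_s}.
\end{equation}
The first holds because $\tanh\ell_s=\sinh d\tan(\alpha-s)$, which makes $\kappa$ convex in $s$. For the second, $c_s=\cosh d\,(1+\kappa^2\sinh^2\ell)^{1/2}$ is convex in $\kappa$, and $c_*$ is the value at $0$ of its secant through $\kappa$ and $1$. The third follows from \eqref{trig} and
\[
\kappa=\frac{\sinh\rho\,\sin(\alpha-s)}{\sinh R\,\sin\alpha},\qquad c_s=\frac{C\sinh\rho\,\cos(\alpha-s)}{\sinh R\,\cos\alpha}.
\]

To a flag we attach the numbers
\[
P=\begin{cases}\int_0^{\varphi-s}(c_s-c),&\varphi\ge s,\\[2pt]-\int_0^{s-\varphi}(c_s-c)_+,&\varphi<s,\end{cases}
\qquad Z=P-\kappa\int_0^\varphi(C-c).
\]
Equivalently,
\begin{equation}\label{Z}
Z=M+a\varphi+(1-\kappa)(\beta-\tfrac\pi2)-sc_s,
\end{equation}
where $M=\int_{\varphi-s}^\varphi c$ if $\varphi\ge s$, and $M=\int_0^\varphi c+\int_0^{s-\varphi}\min(c,c_s)$ otherwise. We write $P_0,Z_0,M_0$ for the values at the flag of $T$, which has $r=R$, $\beta=\pi/3$ and $\varphi=\alpha$.

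\begin{lemma}\label{lem:one}
A flag of radius $R$ with $\varphi\ge-\alpha$ has $Z\ge Z_0$. If $N\ge10$ and $\varphi\ge0$, then
\[
Z-Z_0\ge\frac{s\sinh^2d}{4\alpha}\bigl(\alpha-\max(\varphi,s)\bigr)_+^2 .
\]
\end{lemma}

\begin{proof}
First let $\varphi\ge s$. As a function of the independent variables $(h,\varphi)$, $Z$ is stationary at $(d,\alpha)$. Indeed, both integrands vanish at their upper limits, and $\partial_hZ=\kappa\sinh\ell-\sinh\ell_s=0$.

At radius $R$ we use the variable $t=\cot\beta$. Put $t_0=1/\sqrt3$ and $H=\cosh^2h=(C^2+t^2)/(1+t^2)$. Along the ray at angle $s'$ from the marked point, the distance to the geodesic has hyperbolic cotangent $y=(C\cos s'+t\sin s')/\sinh R$. Since $c=y/\sqrt{y^2-1}$ is convex in $y$, $M$ is convex in $t$. Stationarity and \eqref{Z} give
\begin{equation}\label{dZ}
Z'(t)=M'(t)-M'(t_0)+(1-\kappa)\Bigl(\frac34-\frac1{1+t^2}\Bigr)\Bigl(1-\frac{Cc_*}{HH_0}\Bigr).
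\end{equation}

\emph{Case $s\le\varphi\le\alpha$.} Here $H\ge H_0$, so the last factor is at least $1-\cosh\ell/H_0$. This is positive because $d>\ell$. By concavity of the integrand on $[0,t_0]$,
\[
\int_t^{t_0}\Bigl(\frac1{1+y^2}-\frac34\Bigr)dy\ge3\Bigl(\frac\pi6-\frac{\sqrt3}4\Bigr)(t_0-t)^2\ge\frac{C^2}4(\alpha-\varphi)^2 .
\]
For $N\ge10$ we have $\cosh\ell\le2H_0/3$, so
\[
C^2(1-\cosh\ell/H_0)=\cosh^2\ell\,(H_0-\cosh\ell)\ge H_0-1=\sinh^2d .
\]
Both claims follow by integrating \eqref{dZ}.

\emph{Case $\varphi>\alpha$.} If $HH_0\ge Cc_*$, then \eqref{dZ} is nonnegative on $[t_0,t]$ and we are done. Suppose that $HH_0<Cc_*$, and put $\xi=\pi/2-\varphi$. Then $H<\cosh\ell<2/\sqrt3$, so
\[
\sin^2\xi=\frac{\tanh^2h}{4\tanh^2\ell}<\frac1{4(1+1/\cosh\ell)}<0.134,\qquad \xi<0.375 .
\]
The area of a right triangle with legs $d,\ell'$ is concave in $\sinh\ell'$. Hence $M_0-s\le(1-\kappa)|T|$, while $M\ge s$. By \eqref{Z},
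\[
\frac{Z-Z_0}{1-\kappa}\ge(c_*-1)(\varphi-\alpha)-(\xi-\beta).
\]
From $\tan\xi=C\tan\beta$ we get $\xi-\beta\le(1-1/C)\xi$. Also
\[
C(c_*-1)>H_0-C+H_0\sinh^2h\ge(C-1)\bigl(\tfrac12+\sin^2\xi\bigr).
\]
Since $\alpha<\pi/6$, it suffices that $(\frac12+\sin^2\xi)(\frac\pi3-\xi)\ge\xi$. This is clear for $\xi\le\pi/9$. For $\pi/9\le\xi\le0.375$, the left side exceeds $0.41$.

\emph{Case $0\le\varphi\le s$.} Here $\tanh h\ge\tanh R\cos s\ge\tanh\rho(s)$, so $P=0$. Thus $Z$ is $-\kappa$ times the area of a half cap, and it decreases in $\varphi$. We are reduced to $\varphi=s$. Taking $\varphi=0$ also shows that $Z_0\le0$.

\emph{Case $-\alpha\le\varphi<0$.} Here $h\ge d$. Slicing the two half caps by geodesics orthogonal to the perpendicular gives
\[
Z\ge\int_h^R\frac{\kappa\sqrt{C^2-\cosh^2y}-\sqrt{(c_s^2-\cosh^2y)_+}}{\cosh y}\,dy .
\]
The ratio of the second root to the first is nonincreasing, and equals $\kappa$ at $y=d$. So $Z\ge0\ge Z_0$.
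\end{proof}

\begin{lemma}\label{lem:three}
Three flags of the same radius $r\le R$ with $\beta_1+\beta_2+\beta_3=\pi$ satisfy $\sum\varphi_i\ge3\alpha$ and $\sum Z_i\ge3Z_0$. The first inequality is strict unless $r=R$ and all $\beta_i=\pi/3$.
\end{lemma}

\begin{proof}
Put $\Delta=\sum\varphi_i-3\alpha$. By \eqref{Z}, the second claim reads
\begin{equation}\label{goal}
M_1+M_2+M_3+a\Delta\ge3M_0 .
\end{equation}

\emph{Step 1: $r=R$.} The function $\varphi(\beta)$ is strictly convex on $(0,\pi/2]$. This proves the first claim if no $\beta_i$ is obtuse. If $\beta_3\ge\pi/2$ and $\beta'=\beta_1+\beta_2$, convexity gives
\[
\Delta\ge\Delta_0(\beta'):=2\varphi(\beta'/2)-\varphi(\beta')-3\alpha .
\]
The function $\Delta_0$ is decreasing and $\Delta_0(\pi/2)>0$. This completes the first claim.

Lemma~\ref{lem:one} gives \eqref{goal} unless some $\varphi_i$, say $\varphi_3$, is less than $-\alpha$. In that case $\beta'<\pi/3$. The geodesic of the third flag then enters the disc of radius $R$ more steeply than $oe$, so
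\[
M_3=sc_s-\int_0^{|\varphi_3|}(c-c_s)_+\ge2sc_s-M_0 .
\]
Also $M_0\le s(C+c_s)/2$, by convexity of $s\mapsto c_s$. It therefore suffices to prove
\begin{equation}\label{obt}
(M_1-s)+(M_2-s)+a\Delta\ge2s(C-1).
\end{equation}
By \eqref{aux}, $a\ge\frac3{2\pi}(3C^2+1)s$. Using $\varphi(\beta)=\arg(C+i\cot\beta)$, we compute
\begin{align*}
\sin\Delta_0(\arctan\tfrac34)&=\frac{C(C^2-1)\bigl[(\frac{14}3-\sqrt3)C^2+12+\frac1{3\sqrt3}\bigr]}{(C^2+9)(C^2+\frac{16}9)^{1/2}(C^2+\frac13)^{3/2}}\ge\frac{4.5\,(C-1)}{3C^2+1},\\
\sin\tfrac12\Delta_0(\tfrac\pi3)&=\frac{\sqrt3\,(C^2-1)}{(3C^2+1)\sqrt{C^2+3}}\ge\frac{\sqrt3\,(C-1)}{3C^2+1}.
\end{align*}
In the first line, the bracket is at least $1.5(C^2+9)$, and $C^2(C+1)^2\ge(C^2+\frac{16}9)(C^2+\frac13)$.

If $\beta'\le\arctan\frac34$, we obtain $a\Delta\ge2.1s(C-1)$, which gives \eqref{obt}. Otherwise we still have $a\Delta\ge1.65s(C-1)$. For $i=1,2$, the number $M_i-s$ is the area of a triangle with a side $R$ and adjacent angles $s,\beta_i$. Its $\beta_i$-derivative is $\cosh l-1$, where $l$ is the side opposite $s$, and $l$ decreases for $\beta_i\le\pi/3$. By concavity,
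\[
(M_1-s)+(M_2-s)\ge\frac{3\beta'}\pi(M_0-s)\ge0.61s(\cosh d-1)\ge0.45s(C-1).
\]
So \eqref{obt} holds in this case too.

\emph{Step 2: $r<R$.} Keep $s$ fixed, and regard $\alpha$, $c_s$, $a$ and $M_0=\beta_s-\pi/3$ as functions of $C$. By \eqref{trig} and \eqref{aux}, $\alpha$ decreases, $c_s$ increases, and $dM_0=-a\,d\alpha$. Moreover $a$ increases, since
\[
C\,\partial_C\log a=\frac{6C^2}{3C^2+1}-\frac{\cos\beta_s\,(\frac12\cos s-\cos\beta_s)}{\sin^2\beta_s}\ge\frac32-\frac13 .
\]
Apply Step 1 with $C'=\cosh r$ in place of $C$. It gives $\sum\varphi_i\ge3\alpha(C')>3\alpha(C)$. Raising the threshold $c_s$ can only increase the $M_i$. So Step 1 also gives
\[
\sum M_i+a(C)\sum\varphi_i\ge3\bigl[M_0(C')+a(C)\alpha(C')\bigr].
\]
The bracket has $C'$-derivative $(a(C)-a(C'))\alpha'(C')\le0$. It is thus at least its value at $C'=C$, which proves \eqref{goal}.
\end{proof}

\subsection{Summing over the cells}

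\begin{proof}[Proof of Proposition~\ref{prop:vor}]
Intersect each side of each cell with the closed disc of radius $R$ about its site. Each end of the side gives a flag at the corresponding end of the resulting segment, oriented towards the other end. We call the flag \emph{inner} if the corresponding Voronoi vertex lies in the disc, and \emph{outer} otherwise. To a side that misses the disc we assign two outer flags of radius $R$ with $\varphi=0$.

There are $\cN$ flags. The outer ones have radius $R$ and $\varphi\ge0$. The inner ones fall into triples as in Lemma~\ref{lem:three}, two at each vertex of radius at most $R$. (An edge of length zero is carried by the bisector of its dual Delaunay edge.)

A side with flags $\varphi,\varphi'$ contributes $(\varphi+\varphi'-2s)_+$ to $|\{\sigma>s\}|$. This proves the assertions about $D$. If the first flag is outer, then $\varphi\ge|\varphi'|$. Hence the contribution is at least the sum of $(\varphi-s)_+$ over the outer flags of the side and of $\varphi-s$ over its inner flags. By Lemma~\ref{lem:three},
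\[
D_-(s)\le\sum_{\rm outer}\bigl(\alpha-\max(\varphi,s)\bigr)_+ .
\]

The same side contributes at least $P+P'$ to $\int_{\sigma>s}(c_s-c)$. Indeed, if $\varphi+\varphi'>2s$ it contributes $(\int_0^{\varphi-s}+\int_0^{\varphi'-s})(c_s-c)$. Otherwise it contributes $0$, and $P+P'\le0$. Finally, \eqref{tot} gives
\[
\sum_{\rm flags}\int_0^\varphi(C-c)=\int_\Theta(C-c)_+\ge\int_\Theta(C-c)=\cN\int_0^\alpha(C-c_{s'})\,ds' .
\]
Therefore $G(s)\ge\sum(P-P_0)\ge\sum(Z-Z_0)$. Lemmas~\ref{lem:one} and \ref{lem:three} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\section{Estimate of the spectral gap from a folded eigenfunction}\label{sec:test}

In polar coordinates on the cells, define
\[
\Phi(r,\vartheta)=\Pi(r,\sigma(\vartheta))\in T,\qquad u=f\circ\Phi .
\]
The two sites adjacent to a Voronoi edge are mirror images in it, so $r$ and $\sigma$ agree across the edge. Hence $\Phi:Y\to T$ is well defined and $1$-Lipschitz. It is invariant under the deck group, so $u$ descends to $X$. Write $Q(h)=\int_Y(|\nabla h|^2-\lambda h^2)$, and let $m$ be the mean of $u$.

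\begin{prop}\label{prop:test}
If $\lambda_1(X)\ge\lambda$, then $Q(u-m)\le0$.
\end{prop}

\begin{proof}
\emph{Step 1: $m\le\mu$.} Regard $\hat g$ as a function of the distance to the sites, and put $g_*=g(r_*)$. The function $F(x)=(x^2-1)g_x=-\lambda\int_1^xg$ is nonnegative up to $r_*$ and vanishes there. In particular $g_*>0$.

A ray ending at $x=c\le\cosh r_*$ contributes $-F(c)g_-(c)\le0$ to $Q(\hat g_-)$, and $F(c)g_+(c)\le-\lambda g_*\int_1^c\hat g$ to $Q(\hat g_+)$. A longer ray contributes $0$ and $-\lambda g_*\int_1^c\hat g$ respectively. Thus
\[
Q(\hat g_-)\le0,\qquad Q(\hat g_+)\le-\lambda g_*\int_Y\hat g .
\]
If $\int_Y\hat g>0$, a combination of $\hat g_\pm$ with mean zero has $Q<0$, contrary to the hypothesis. So $\int_Y\hat g\le0$, and Lemma~\ref{lem:rad} gives $m\le\mu$.

\emph{Step 2: summation over rays.} For a function $E$ on $T$ with values $E_b(s)$ on $eo$, set
\[
\mathcal L_E(s,c)=\int_1^{c_s}E\,dx+E_b(s)(c-c_s).
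\]
Then $\partial_s\mathcal L_E=\int_1^{c_s}E_s\,dx-E_b'(s)(c_s-c)$. The function $\mathcal L_E(0,c)$ is affine in $c$. So \eqref{tot} and Fubini's theorem give
\begin{equation}\label{cake}
\int_\Theta\mathcal L_E(\sigma,c)\,d\vartheta-\cN\int_TE=\int_0^\alpha\Bigl(D\int_1^{c_s}E_s\,dx-E_b'\,G\Bigr)ds .
\end{equation}
Define
\[
I_2=\int_0^\alpha JD,\qquad I_1=\int_Yu-I_2,\qquad \mathcal G=\int_0^\alpha q_b'G\ge0,\qquad \mathcal B=\int_0^\alpha BD'\ge0 .
\]
Take $E=f$. Since $\int_Tf=0$, $b'\le0$ and $G\ge0$, equations \eqref{tangent} and \eqref{cake} give $I_1\ge0$.

Next take $E=q$. We have $q_s=2\operatorname{div}(f_s\nabla f)+2\lambda\mu f_s$. The divergence theorem and the Neumann condition give $\int_1^{c_s}q_s\,dx=2B'+2\lambda\mu J$, and $B(0)=B(\alpha)=0$. Also $|\nabla u|^2-\lambda(u-\mu)^2\le q\circ\Phi$ and $\int_Tq=-\lambda\mu^2|T|$. So \eqref{tangent} and \eqref{cake} yield
\[
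Q(u)+2\lambda\mu\int_Yu\le-2\mathcal B+2\lambda\mu I_2-\mathcal G,
\]
that is, $Q(u)\le-2\lambda\mu I_1-\mathcal G-2\mathcal B$.

We have $Q(u-m)=Q(u)+\lambda m^2|Y|$. Since $I_2=m|Y|-I_1$, we also have $m^2|Y|\le2mI_1+I_2^2/|Y|$. By Step 1,
\begin{equation}\label{last}
Q(u-m)\le\frac{\lambda I_2^2}{|Y|}-\mathcal G-2\mathcal B .
\end{equation}

\emph{Step 3: the term $I_2$.} Suppose that $I_2\ge0$, so $I_2\le\int|J|D_-$. Proposition~\ref{prop:basic} gives $4\sinh^2d\le0.31N^2|T|$. By Cauchy--Schwarz, \eqref{Jq} and Proposition~\ref{prop:vor},
\[
\lambda I_2^2\le0.52\,\pi\cN\,\frac{4\sinh^2d}{N^2}\,\mathcal G\int_0^\pi\frac{\sin y}y\,dy\le0.52\,\pi\cdot0.31\cdot1.852\,|Y|\mathcal G\le0.94\,|Y|\mathcal G .
\]

Suppose that $I_2<0$. Proposition~\ref{prop:vor} gives $D\le sD'$, so $|I_2|\le\int|J|sD'$. Also $J^2\le B\,(c_s-1)\sinh^2R$ and $D'\le\cN$. By Cauchy--Schwarz, and since $c_s$ decreases,
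\[
\lambda I_2^2\le\lambda\mathcal B\,\cN\sinh^2R\int_0^\alpha s^2(c_s-1)\,ds\le\frac{\pi^2}3W(R)\,|Y|\mathcal B\le|Y|\mathcal B .
\]
In both cases the right side of \eqref{last} is nonpositive.
\end{proof}

\section{Results: proofs of the theorems}\label{sec:res}

\subsection{Orbifolds saturating the bound}

\begin{prop}\label{prop:sat}
We have $\lambda_1^{[3,3,k]}=\Lambda(2k)$ for $k\ge5$, and $\lambda_1([1;k]_{sym})=\Lambda(6k)$ for $k\ge2$.
\end{prop}

\begin{proof}
Let $N=2k$ or $N=6k$ respectively. The reflections in the sides of $T$ generate a group of isometries with fundamental domain $T$. This group is $(\mathbb Z/2)^2$ in the first case and dihedral of order $12$ in the second. Invariant eigenfunctions give the Neumann spectrum of $T$. We show that every other irreducible representation occurs only with eigenvalues greater than $\lambda$.

The Euclidean isoperimetric inequality holds in $\mathbb H$, and hence so does the Faber--Krahn inequality. A domain of area at most $6|T|$ therefore has first Dirichlet eigenvalue at least $5.78N/(N-6)$. By Proposition~\ref{prop:basic}, this exceeds $\lambda$.

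An eigenfunction with a nontrivial character vanishes on all copies of $pe$, or on all copies of $po$ and $eo$. So it is a Dirichlet eigenfunction on a union of six or of two copies of $T$.

Next consider the two-dimensional representation in which the half-turn about $e$ acts trivially. It contains a function that is odd across both $pe$ and $eo$. These two reflections have as fundamental domain a right triangle made of three copies of $T$. Reflecting evenly in its hypotenuse gives a Dirichlet test function on a domain of area $6|T|$, with the same Rayleigh quotient.

It remains to treat the standard representation. It gives a pair of eigenfunctions $(h_1,h_2)$ whose joint Rayleigh quotient on $T$ is the eigenvalue. They satisfy
\[
h_1=0\ \text{on }eo,\qquad h_2=0\ \text{on }pe,\qquad h_1^2=3h_2^2\ \text{on }po .
\]
Let $K_1,K_2$ be the unit translations along $p\to e$ and $e\to o$. Let $K_3$ be the unit rotation about $o$ with positive component along $p\to e$. By Lemma~\ref{lem:kill} and the strong maximum principle, the functions $K_if$ are positive inside $T$.

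The function $K_1f$ is odd across $eo$ and even across $pe$, and the reverse holds for $K_2f$. On $po$ we have $K_1f=f_r\cos\alpha$, $K_2f=f_r/2$ and $K_3f=0$. Picone's inequality, applied with cutoffs at the vertices, gives
\[
\sum_{i=1}^2\int_T(|\nabla h_i|^2-\lambda h_i^2)\ge\int_{po}\frac{h_1^2}{f_r}\,\partial_\nu(Kf),\qquad K=\frac{K_1}{\cos\alpha}+\frac23K_2 ,
\]
where $\nu$ is the outward normal. On $po$, the normal component of $K$ is
\[
-\tan\alpha\cosh r+\frac{\cosh(R-r)}{\sqrt3}=\frac{\tanh R}{\sqrt3}\sinh(R-r).
\]
Thus $K+\frac{\tanh R}{\sqrt3}K_3$ is a translation along $po$, and it maps $f$ to a function that is even across $po$. By Hopf's lemma, $\partial_\nu(Kf)=-\frac{\tanh R}{\sqrt3}\partial_\nu(K_3f)>0$. The eigenvalue therefore exceeds $\lambda$.
\end{proof}

\subsection{The bounds and the set of gaps}
We first list the spin orbifolds with small $N(X)$. In genus at least $2$, we have $|\chi|\ge2$. In genus $1$, and in genus $0$ with at least four cone points, we have $k\ge3$ and $|\chi|\ge1-1/k$. In all these cases $N(X)\ge18$. For $[0;a,b,k]$ with $a\le b\le k$, we have $N(X)=6k(1-1/a-1/b)$. So the only spin orbifolds with $N(X)<18$ are
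\begin{equation}\label{list}
[0;3,3,5]\ \ (N=10),\qquad [0;3,3,7]\ \text{ and }\ [0;3,5,5]\ \ (N=14).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{list}, every spin orbifold has $N(X)\ge10$. Suppose that $\lambda_1(X)\ge\lambda$. The function $u$ is nonconstant, so Proposition~\ref{prop:test} shows that $\lambda_1(X)=\lambda$ and that $u-m$ is an eigenfunction. This proves the bound.

At distance greater than $R$ from the sites, $u$ equals the constant $f(o)$. By analyticity there are no such points. So all flags are inner, and their angles $\varphi$ add up to $|\Theta|=\cN\alpha$. By Lemma~\ref{lem:three}, every Delaunay triangle is equilateral with circumradius $R$. This gives the asserted tiling.

In signature $[1;k]$, the orbifold is then glued from two equilateral triangles, so it is $[1;k]_{sym}$. The examples of equality are given by Proposition~\ref{prop:sat}.
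\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The first statement follows from Theorem~\ref{thm:main}, \eqref{list} and the strict monotonicity of $\Lambda$.

The square of a harmonic spinor is a holomorphic differential, so its existence forces positive genus. A spin orbifold of positive genus has $N(X)\ge18$, and $\Lambda(18)=\lambda_1^{[3,3,9]}$. We have $N(X)=18$ only in signature $[1;3]$ and for smooth surfaces of genus $2$. In the first case, equality holds exactly for $[1;3]_{sym}$. In the second, every point has largest order, so equality would make the injectivity radius constant. This is impossible, because locally it is a minimum of finitely many nonconstant analytic functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Every spin orbifold outside \eqref{list} has $\lambda_1\le\Lambda(18)=\lambda_1^{[3,3,9]}$. It remains to realize every value in the interval.

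The gap is continuous on each Teichm\"uller space, and these spaces are connected. In signature $[1;3]$, the gap takes the value $\Lambda(18)$. Pinching a closed geodesic produces arbitrarily wide collars, and the usual test functions on the two halves of the collar give $\limsup\lambda_1\le1/4$ (see \cite[Chapter 8]{Bus}). So all of $(1/4,\Lambda(18)]$ is attained.

Smooth surfaces of genus $2$ are spin. Their gap tends to $0$ when a separating geodesic is pinched \cite[Chapter 8]{Bus}, and it exceeds $3.8$ for the Bolza surface \cite{Jen}. They supply the remaining values.
\end{proof}

\section{Discussion}\label{sec:disc}
We have bounded the spectral gap by folding a Voronoi cell onto a triangle. Several questions are not settled by this argument.
\begin{enumerate}
\item The hypothesis $N(X)\ge10$ comes from our numerical estimates. It excludes eight signatures, none of them spin.
\item For smooth surfaces the bound reads $\lambda_1\le\Lambda(12g-6)$. It is strict, by the argument used above in genus $2$, so it does not identify the maximizer in a fixed genus.
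\item The spin structure enters only through the parity of the cone orders. We do not improve the Dirac bounds of \cite{GPSX}.
\end{enumerate}

\appendix
\section{Numerical estimates on the side $eo$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
Differentiate $f_\zeta=tv$ along $eo$ and use the eigenvalue equation. This gives
\begin{equation}\label{rel}
tWb=(1-t^2)v_\zeta-(1+t^2)\gamma v-2tv_\theta .
\end{equation}
Put $y=(\theta/\pi)^2$ and $z=\sin^2\theta$. From \eqref{trig}--\eqref{delta} we get
\begin{gather*}
t^2\le y/3,\qquad \delta\le0.0125+0.0185y,\qquad \eta_1\ge0.89-0.04y,\\
\gamma\le0.162\sqrt{1+t^2},\qquad t\le0.162\,\theta\sqrt{1+t^2}.
\end{gather*}
Hence $w_\zeta/w\ge0.813-0.153y$ and $(1+t^2)\gamma\le0.162+0.088y$. It follows that
\[
\frac1t\Bigl[(1-t^2)\frac{w_\zeta}w-(1+t^2)\gamma\Bigr]\ge\frac{(0.651-0.512y)(1-y/6)}{0.162\,\theta}\ge\frac{4(1-y)}\theta .
\]
The partial fraction expansion of the tangent gives $(1-y)\frac{\tan(\theta/2)}{\theta/2}\ge1-0.19y$. Since $y\le\sin^2(\theta/2)$, we deduce $4(1-y)\frac{\sin\theta}\theta\ge2+2\cos\theta-0.19z$. Now \eqref{rel} and \eqref{w} yield
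\[
\frac{Wb}w\ge2-(0.19+11.2\delta)z\ge2-0.54z .
\]
In particular $b>0$. For $\theta\le\pi/2$ we have $\delta\le0.0157$, and so $1/\omega\ge2-0.37z$.

Equation \eqref{rel} also gives $\tau=(1+\omega\Xi)/(1-t^2)$, where
\[
\Xi=\frac{(1+t^2)v_\theta+2t\gamma v}{w}\le(1+t^2)(\cos\theta+5.6\delta z)+0.368\,t\sin\theta .
\]
We obtain the following upper bounds.
\[
\begin{array}{cccccc}
\toprule
\theta&t^2&\delta&\omega&\Xi&\tau\\
\midrule
{[0,\pi/2]}&z/12&0.0157&0.614&\cos\theta+0.285z&1.55\\
{[\pi/2,2\pi/3]}&4/27&0.021&0.685&0.28&1.4\\
{[2\pi/3,\pi]}&1/3&0.031&0.627&-0.14&1.5-0.21\omega\\
\bottomrule
\end{array}
\]
In the last row we used $z\le3/4$. For $\tau$ in the first row, the inequality $\cos\theta+0.75z\le13/12$ gives $\Xi\le(2-0.37z)(0.55-0.13z)$. Hence $1+\omega\Xi\le1.55(1-z/12)$.

Each row gives $(1+t^2)^2\omega\le1.81(3.5-2\tau)$ and
\[
\frac{|\nabla f|^2}{\lambda b^2}=W(d)(1+t^2)^2\omega^2z\le0.13 .
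\]
Finally,
\[
\log\frac{f(o)}{f(e)}=W(d)\int_0^\pi(1+t^2)^2\omega\sin\theta\,d\theta\le0.207\,(0.721+0.452+0.558)<\log1.44 .\qedhere
\]
\end{proof}

\end{document}
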